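\documentclass{article}
\usepackage{amsfonts, amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bfrak}{\mathfrak{b}}
\newcommand{\gk}{\hat{\mathfrak{g}}_\kappa}
\newcommand{\gl}{\check{G}}
\newcommand{\hl}{\check{H}}
\newcommand{\gr}{\mathcal{G}r}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\HH}{\mathbf{H}}
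\newcommand{\lk}{\mathcal{L}_\kappa}
\newcommand{\nk}{\mathfrak{n}(\mathcal{K})}
\newcommand{\skg}{S_\kappa(G)}
\newcommand{\vkg}{V_\kappa(\mathfrak{g})}
\newcommand{\coh}{H^{\infty/2+\bullet}}
\newcommand{\vac}{|0\rangle}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cotor}{Cotor}
\DeclareMathOperator{\hwa}{hwa}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{The BRST reduction of the chiral Hecke algebra\\ at every negative integral level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shapiro determined the BRST reduction modulo $\nk$ of the chiral Hecke algebra, as a vertex superalgebra, when the level is sufficiently negative. We determine it at every negative integral level. The cohomology of $\n$ in his answer has to be replaced by the cohomology of the quantized coordinate ring of $N$ at a root of unity. We deduce that his formula is true exactly when $\kappa\leq 1-2h^\vee$.
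\end{abstract}

\section{Introduction.}

Let $G$ be a simple complex group with Langlands dual $\gl$. The geometric Satake equivalence \cite{mv} turns a representation of $\gl$ into a $D$-module on the affine Grassmannian of $G$, and the twisted global sections of this $D$-module form a module over the affine algebra $\gk$. At an integral level $\kappa<-h^\vee$, the regular representation gives in this way a vertex superalgebra $\skg$, the chiral Hecke algebra of Beilinson and Drinfeld. It carries an action of $\gl$ whose invariants are the affine vertex algebra $\vkg$, and it underlies Beilinson's approach to Langlands parameters for $\gk$-modules \cite{torus}.

For a torus the same construction gives a lattice vertex algebra. The natural passage from $G$ to its maximal torus $H$ is the BRST reduction $\coh(\nk,-)$, and Shapiro's main theorem \cite[Theorem 3.7]{shapiro} is the isomorphism of vertex superalgebras
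\begin{equation}\label{old}
\begin{gathered}
\coh(\nk,\skg)\cong\Gamma(\gl/\hl,\gl\times_{\hl}\V^\bullet),\\
\hwa(\V^\bullet)=\widetilde{\C\Gamma}\,\widetilde{\otimes}\,H^\bullet(\n,\C).
\end{gathered}
\end{equation}
Here $\V^\bullet$ is specified by its algebra of Heisenberg highest weight vectors, and $\widetilde{\C\Gamma}$ is a twisted group algebra of the coweight lattice (see Sec.~\ref{apphwa}). His proof needs $\kappa$ to be sufficiently negative. Certain Verma modules must be irreducible, and different semi-infinite orbits must contribute different weights. The explicit bound he gives is $\kappa<2-3h^\vee$ (the remark after \cite[Lemma 2.7]{shapiro}, with $\chi=2\rho$). Both requirements fail near the critical level.

We compute the reduction with no such hypothesis. Put $\ell=-\kappa-h^\vee$ and $q=e^{\pi\ii/\mathsf r\ell}$, where $\mathsf r$ is the lacing number of $\g$. Let $\C_q[N]$ be the graded dual of the positive part of Lusztig's divided power quantum group. Theorem \ref{main} says that \emph{at every negative integral level}
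\begin{equation}\label{new}
\begin{gathered}
\coh(\nk,\skg)\cong\Gamma(\gl/\hl,\gl\times_{\hl}\V_\kappa^\bullet),\\
\hwa(\V_\kappa^\bullet)=\widetilde{\C\Gamma}\,\widetilde{\otimes}\,\Ext^\bullet_{\C_q[N]}(\C,\C),
\end{gathered}
\end{equation}
and that \emph{\eqref{old} holds if and only if $\kappa\leq1-2h^\vee$}. For $E_8$, for instance, the bound of \cite{shapiro} is $\kappa\leq-89$. Formula \eqref{old} is in fact true for $\kappa\leq-59$ and false for $-58\leq\kappa\leq-31$, and \eqref{new} covers all of these levels.

The proof has two parts. First we treat $\vkg$. Correlation functions in its BRST complex form a twisted de Rham complex on a configuration space. This complex is a factorizable perverse sheaf, so by a theorem of Kapranov and Schechtman \cite{ks} it comes from a braided bialgebra. Vanishing statements supplied by the Euler vector field, together with a dimension count, force the bialgebra to be $\C_q[N]$. In the second part we show that the classes of the highest weight vectors of $\skg$ generate the unit ideal of the reduction. The rest is invariant theory, and no spectral sequence of semi-infinite orbits is needed.

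A relation between BRST reduction at negative level and the cohomology of the De Concini--Kac algebra was predicted by Gaitsgory; see \cite{gconj} and \cite{liu}. In \cite{gfact} he characterized the factorizable sheaves of quantum groups by induction on the degree, for $q$ avoiding small torsion, and our induction follows that idea. Chen and Fu \cite{cf} used his characterization to identify the reduction of $\vkg$, as a factorization algebra, at positive levels avoiding small roots of unity. The orders they exclude include all those at which \eqref{old} fails. Our differential forms go back to Schechtman and Varchenko \cite{sv}, and their filtration to Feigin and Stoyanovsky \cite{fs}. The use of Pl\"ucker relations in Sec.~\ref{chiral} is Drinfeld's device, as in \cite{ab}. Kostant's formula is known to hold for quantum groups at roots of unity of odd order at least $h-1$, where $h$ is the Coxeter number \cite{uga2}, and to fail for Lie algebras in characteristic $p<h-1$ \cite{uga1}. Theorem \ref{range} is a counterpart of these results.

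Section \ref{vacuum} deals with $\vkg$; its results are Theorems \ref{quantum} and \ref{range}. Section \ref{reduction} deals with $\skg$ and contains the main theorem. Section \ref{appendix} states what we use about the chiral Hecke algebra, highest weight algebras and the theorem of \cite{ks}.

\subsection{Notation and conventions.}

We fix $H\subset B\subset G$, with $N$ the unipotent radical of $B$. The Lie algebras are $\h,\bfrak,\g,\n$, and $\bfrak^-,\n^-$ are the opposite ones. Put $\K=\C((t))$ and $\Oo=\C[[t]]$. We identify $\h$ with $\h^*$ by the invariant form for which the highest root has $(\theta,\theta)=2$. Thus $\beta^\vee=2\beta/|\beta|^2$, $(\rho,\theta)=h^\vee-1$, and $\sum_{\alpha>0}(\alpha,\lambda)\alpha=h^\vee\lambda$. We write $\Lambda$ for the root lattice, $\Lambda_+$ for the monoid generated by the simple roots $\alpha_i$, and $\Lambda^\vee$ for the coroot lattice. The cocharacter and character lattices of $H$ are $\Gamma$ and $\check\Gamma$. For dominant $\chi\in\Gamma$, $V_\chi$ is the irreducible $\gl$-module of highest weight $\chi$.

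A negative integral level is an integer $\kappa<-h^\vee$ for which the level super line bundle $\lk$ on $\gr=G(\K)/G(\Oo)$ is defined; in particular $\kappa(\Gamma,\Gamma)\subset\Z$. We set
$$\ell=-\kappa-h^\vee,\qquad \Delta(\mu)=\frac{|\rho|^2-|\mu+\rho|^2}{2\ell}.$$
Then $\ell\geq1$ and $\ell\Gamma\subset\check\Gamma$. A direct computation gives
\begin{equation}\label{signs}
\begin{aligned}
\Delta(-\beta)&>0&&\text{if $\beta$ is a positive root that is not simple},\\
\Delta(-m\alpha_i)&<0&&\text{if $m\geq2$},\\
\Delta(\ell\lambda)&>\Delta(\ell\chi)&&\text{if $\lambda<\chi$ are dominant coweights}.
\end{aligned}
\end{equation}

We abbreviate $\coh(\nk,M)$ to $\HH^\bullet(M)$. It is a module over the Heisenberg algebra with $[h_m,h'_{-m}]=-m\ell(h,h')$, whose Fock modules are denoted $\pi_\mu$. The BRST differential is $Q$ and the translation operator is $T$. Tensor products of complexes follow the Koszul sign rule.

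\section{Quantum group and de Rham cohomologies.}\label{vacuum}

In this section we compute the vertex superalgebra $\Pi=\HH^\bullet(\vkg)$.

\subsection{The reduction of the vacuum module.}

We use the decomposition of de Boer and Tjin \cite{dbt}, in the form of \cite[Sec.~15.2]{fbz} with the Drinfeld--Sokolov character omitted. The BRST complex of $\vkg$ contains a quasi-isomorphic dg vertex subalgebra $C$. It is freely generated by even currents $x(z)$, $x\in\bfrak^-$, of degree $0$ and conformal weight $1$, and odd ghosts $\psi_y(z)$, $y\in\n^-=\n^*$, of degree $1$ and conformal weight $0$. The ghosts anticommute, and
\begin{equation}\label{ope}
x(z)x'(w)\sim\frac{-\ell(x,x')}{(z-w)^2}+\frac{[x,x'](w)}{z-w},\qquad
x(z)\psi_y(w)\sim\frac{\psi_{[x,y]}(w)}{z-w}.
\end{equation}
The differential kills $\h$ and is the Chevalley differential on $\bigwedge^\bullet\n^*$. The element $Qx$ is the sum of a linear combination of the $T\psi_y$ and of the term, bilinear in currents and ghosts, given by the action of $\n$ on $\bfrak^-=\g/\n$. For a simple root vector $f_i\in\n^-$ and $\psi_i=\psi_{f_i}$ we have, after multiplying $Q$ by a non-zero constant,
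\begin{equation}\label{Qf}
Q\psi_i=0,\qquad Qf_i=T\psi_i-\ell^{-1}(\alpha_i)_{-1}\psi_i.
\end{equation}

Let $K\subset C$ be the subcomplex of Heisenberg highest weight vectors, so that $C=\bigoplus_\mu K^\mu\otimes\pi_\mu$. Let $\pr:C\to K$ be the projection along the images of the $h_m$, $m<0$. By the PBW theorem
\begin{equation}\label{pbw}
K\cong \mathrm{Sym}(t^{-1}\n^-[t^{-1}])\otimes\bigwedge\nolimits^\bullet(\n^-[t^{-1}])
\end{equation}
as a space graded by degree, weight and conformal weight. Put $E^{i,\mu}=H^i(K^\mu)$ and $E=\bigoplus E^{i,\mu}$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] The conformal vector of $\Pi$ lies in $\pi_0$, and its mode $L_0$ acts on the highest vector of $\pi_\mu$ by $\Delta(\mu)$. In particular $E=\hwa(\Pi)$ is an algebra.
\item[(b)] $E^{\bullet,\mu}=0$ unless $\mu\in-\Lambda_+$ and $\Delta(\mu)\in\Z_{\geq0}$, and $E$ is finite dimensional. The sum of the $E^{\bullet,\mu}$ with $\Delta(\mu)=0$ is $H^\bullet(\n,\C)$.
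\item[(c)] $E$ vanishes in negative degrees and is $\C\cdot1$ in degree $0$.
\item[(d)] $\sum(-1)^i\dim E^{i,\mu}\,e^\mu=\prod_{\beta>0}(1-e^{-\beta})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The weight zero part of $C$ is $\pi_0$, so the class of the conformal vector lies there. Its quadratic part is the standard one, because $L_{-1}=T$ on $\pi_0$. Its linear part is determined by $L_0\psi_i=0$, and $\Delta(-\alpha_i)=0$. This proves (a). Part (b) follows, since the conformal weights of $C$ are non-negative integers, with finite dimensional eigenspaces, and the eigenspace for $0$ is the Chevalley complex of $\n$. Part (d) follows from \eqref{pbw}.

For (c), filter $C$ by the number of even generators. The symbol of a cocycle of degree $0$ is then an $N(\Oo)$-invariant polynomial on $\bfrak(\Oo)$. An element of $\bfrak(\Oo)$ whose $\h$-component is regular at $t=0$ is conjugate under $N(\Oo)$ to that component. So the symbol is pulled back from $\h(\Oo)$, and the cocycle has weight zero.
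\end{proof}

\subsection{Forms on configuration spaces.}

Fix $\nu\in\Lambda_+$ of height $n\geq1$. Let $X^\nu$ be the space of divisors $\sum\nu_k\cdot x_k$ on $\C$ with $\nu_k\in\Lambda_+$ and $\sum\nu_k=\nu$. It is a product of symmetric powers of $\C$, and we use the analytic topology. A sequence $y=(y_1,\dots,y_r)$ of root vectors $y_a\in\g_{-\beta_a}\subset\n^-$ with $\sum\beta_a=\nu$ gives a finite map
$$p_y:\C^r\to X^\nu,\qquad (z_a)\mapsto\sum\beta_a\cdot z_a .$$

\begin{definition}
A \emph{system} of degree $j$ on an open set $U\subset X^\nu$ assigns to each such $y$ a holomorphic $(r+j)$-form $\omega(y)$ on the complement of the diagonals in $p_y^{-1}(U)$. We require that $\omega(y)$ be linear in each $y_a$, that it change sign when two pairs $(y_a,z_a)$ are exchanged, and that
\begin{equation}\label{residue}
\omega(y_1,y_2,y_3,\dots)-d\log(z_1-z_2)\wedge\omega([y_1,y_2],y_3,\dots)(z_2,z_3,\dots)
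\end{equation}
be holomorphic along $z_1=z_2$ away from the other diagonals. The sheaf of systems of degree $j$ is denoted $\F^j_\nu$.
\end{definition}

Systems can be multiplied by holomorphic forms on $X^\nu$. Fix a sequence $(f_{i_1},\dots,f_{i_n})$ of total weight $-\nu$. Since the $f_i$ generate $\n^-$, a system is determined by its value on this sequence, and we often identify the two.

For $y\in\n^-$ consider the odd field $F_y(z)=\psi_y(z)+dz\,y(z)$. By \eqref{ope},
$$F_y(z)F_{y'}(w)\sim d\log(z-w)\,F_{[y,y']}(w).$$
Let $P_\nu$ be the graded dual of $K^{-\nu}$, viewed as a space of functionals on $C$ by means of $\pr$. Each $\xi\in P_\nu$ therefore gives a global system
$$\omega_\xi(y)=\langle\xi,F_{y_1}(z_1)\cdots F_{y_r}(z_r)\vac\rangle .$$
Finally, let $\G^j_r$ be the sheaf of multilinear, antisymmetric assignments $y\mapsto\omega(y)$ as above, where $y$ has the fixed length $r$ and $\omega(y)$ has no poles. It is a direct summand of a finite sum of sheaves $p_{y*}\Omega^{r+j}_{\C^r}$.

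\begin{lemma}\label{filtration}
The $\Oo_{X^\nu}$-module $\F^j_\nu$ has a finite filtration with quotients $\G^j_1,\dots,\G^j_n$. The map $\xi\mapsto\omega_\xi$ identifies $P_\nu$ with the space of global systems of rational forms, and these generate $\F_\nu$ over $\Oo_{X^\nu}$.
\end{lemma}

\begin{proof}
If a system vanishes on all sequences of length less than $r$, then its values on sequences of length $r$ have no poles, by \eqref{residue} and Hartogs' theorem. This defines a filtration whose quotients embed in the $\G_r$.

Grade forms by homogeneity, with $z_a$ and $dz_a$ of degree $1$. Homogeneous global sections of $\G_r$ are polynomial. They span the $r$-th super symmetric power of $(\n^-)^*\otimes(\C[z]\oplus\C[z]dz)$, where functions are odd and $1$-forms are even, taken in the appropriate weight. By \eqref{pbw}, the sum of these spaces over $r$ has the same graded dimension as $P_\nu$. On the other hand $\xi\mapsto\omega_\xi$ takes conformal weight to homogeneity, and it is injective by the PBW theorem. Hence every homogeneous global system is some $\omega_\xi$, and every polynomial section of $\G_r$ is the symbol of one. The polynomial sections generate $\G_r$, and a system of rational forms is a finite sum of homogeneous ones. The lemma follows.
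\end{proof}

Put
$$\Phi=\prod_{a<b}(z_a-z_b)^{(\alpha_{i_a},\alpha_{i_b})/\ell},\qquad \nabla=d+d\log\Phi\wedge .$$
By \eqref{Qf}, $[Q,F_{f_i}]=-dF_{f_i}+\ell^{-1}dz\,{:}\alpha_iF_{f_i}{:}$. Insert this in $\omega_\xi$, and move the creation part of $\alpha_{i_a}(z_a)$ to the left and its annihilation part to the right. Only the commutators survive, and they give $-\sum_{b\neq a}(\alpha_{i_a},\alpha_{i_b})/(z_a-z_b)$. So the differential of $P_\nu$ becomes $\nabla$, up to the sign of the shift by $n$. By Lemma \ref{filtration} and the Leibniz rule, $\nabla$ preserves $\F_\nu$. From now on $\F_\nu$ is a complex, in degrees $-n,\dots,0$.

Contraction $\iota$ with the Euler field $\sum(z_a-x)\partial_{z_a}$, $x\in\C$, also preserves $\F_\nu$, since this field is tangent to the diagonals. (On sequences of length $r$ one inserts the sign $(-1)^{n-r}$.) The function $\Phi$ has degree $(|\nu|^2-2(\rho,\nu))/2\ell=-\Delta(-\nu)$. Hence
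\begin{equation}\label{cartan}
\nabla\iota+\iota\nabla=\Lie-\Delta(-\nu),
\end{equation}
where $\Lie$ is the Lie derivative along the Euler field.

Let $D_1,\dots,D_s$ be disjoint open discs; for $s=1$ we allow $D_1=\C$. For $\nu=\nu_1+\dots+\nu_s$ let $U\subset X^\nu$ consist of the divisors of degree $\nu_k$ in $D_k$. Let $\Psi$ be a branch on $U$ of the product of those factors of $\Phi$ that involve two different discs.

\begin{lemma}\label{local}
The map
$$P_{\nu_1}\otimes\dots\otimes P_{\nu_s}\to R\Gamma(U,\F_\nu),\qquad \omega_1\otimes\dots\otimes\omega_s\mapsto\Psi^{-1}\omega_1\cdots\omega_s,$$
is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The sets $p_y^{-1}(U)$ are disjoint unions of polydiscs, so $R\Gamma(U,\F_\nu)=\F_\nu(U)$ by Lemma \ref{filtration}. Multiplication by $\Psi$ turns $\nabla$ into the sum of the differentials of the $s$ groups of variables. After clearing denominators, Taylor expansion at the centres of the discs writes each section as a convergent sum of sections that are homogeneous in each group. By Lemma \ref{filtration} the latter span $\bigotimes P_{\nu_k}$.

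Now use \eqref{cartan} in the $k$-th group of variables. On sections with no term of degree $\Delta(-\nu_k)$ in that group, the right hand side can be inverted term by term without affecting convergence. So both complexes are the direct sum of an acyclic complex and of the same finite dimensional complex, the part of multidegree $(\Delta(-\nu_k))_k$.
\end{proof}

Shrinking the discs, we see that $\bigotimes P_{\nu_k}$ maps quasi-isomorphically to the stalk at every point $\sum\nu_k\cdot x_k$ with $x_k\in D_k$. Thus $\F_\nu$ is constructible for the diagonal stratification, and
\begin{equation}\label{stalk}
H^{-i}(X^\nu,\F_\nu)=H^{-i}(\F_\nu)_{\nu\cdot0}=(E^{i,-\nu})^* .
\end{equation}
It also follows that the formula of the lemma defines quasi-isomorphisms
\begin{equation}\label{fact}
\F_{\nu_1}\boxtimes\dots\boxtimes\F_{\nu_s}|_U\longrightarrow\F_\nu|_U .
\end{equation}
They are symmetric and associative once the left side is tensored with the line spanned by the branches of $\Psi^{-1}$. When the discs lie one above another, we choose the branch by taking principal powers of $(z_a-z_b)/\ii$, with $z_a$ above $z_b$.

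\begin{lemma}\label{product}
Restriction from $X^\nu$ to the point $\nu_1\cdot\ii+\nu_2\cdot0$, followed by the inverse of \eqref{fact}, induces on cohomology the transpose of
$$E^{\bullet,-\nu_1}\otimes E^{\bullet,-\nu_2}\to E^{\bullet,-\nu},\qquad a\otimes b\mapsto e^{-\pi\ii(\nu_1,\nu_2)/2\ell}\,ab .$$
\end{lemma}

\begin{proof}
Let $\mathbb F_1(x)$ and $\mathbb F_2(x')$ be the products of the fields $F_{f_i}$ of the two groups, applied to $\vac$. By associativity, the expansion of $\omega_\xi$ at $\nu_1\cdot z+\nu_2\cdot0$ is $\langle\xi,Y(\mathbb F_1(x),z)\mathbb F_2(x')\rangle$. For $m>0$ the mode $h_m$ acts on $\mathbb F_1(x)$ by $-\sum_a(\alpha_{i_a},h)x_a^m$. Therefore
$$\mathbb F_1(x)=\exp\Big(\frac1\ell\sum_a\sum_{m>0}\frac{x_a^m}{m}(\alpha_{i_a})_{-m}\Big)\pr\mathbb F_1(x),$$
and likewise for $\mathbb F_2$. Commuting the exponentials out, as for free boson vertex operators, we get
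$$\omega_\xi=\prod_{a,b}\Big(1+\frac{x_a-x'_b}{z}\Big)^{-(\alpha_{i_a},\alpha_{i_b})/\ell}\,
\langle\xi,Y(\pr\mathbb F_1(x),z)\pr\mathbb F_2(x')\rangle .$$
At $z=\ii$ the product in front is $\Psi^{-1}$. So $\Psi\omega_\xi$ is the form attached to the functional $a\otimes b\mapsto\langle\xi,Y(a,\ii)b\rangle$ on $K^{-\nu_1}\otimes K^{-\nu_2}$. For cocycles $\xi,a,b$ we have $\langle\xi,Y(a,z)b\rangle=z^{-(\nu_1,\nu_2)/\ell}\langle\xi,ab\rangle$ by \eqref{vertex} below.
\end{proof}

\begin{prop}\label{perverse}
The complex $\F_\nu$ is a perverse sheaf. Let $i_0$ be the inclusion of the point $\nu\cdot0$. If $\Delta(-\nu)>0$, then $i_0^!\F_\nu=0$. If $\Delta(-\nu)=0$ and $n\geq2$, then $H^1(i_0^!\F_\nu)=0$.
\end{prop}

\begin{proof}
By \eqref{fact} and induction on $n$, $\F_\nu$ is perverse off the main diagonal $Z\cong\C$. Its stalks on $Z$ lie in degrees $\leq-1$, by \eqref{stalk} and Lemma \ref{basic}(c). The set $p_y^{-1}(Z)$ has codimension $r-1$ in $\C^r$, and $\G^j_r=0$ unless $r+j\geq0$. So the cohomology of $\F_\nu$ with supports in $Z$ lies in degrees $j+r-1\geq-1$. This proves perversity.

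The group $H^m_{\{0\}}(\C^r,\Omega^{r+j})$ vanishes for $m\neq r$. For $m=r$ it consists of convergent series in the forms $z_1^{-m_1}\cdots z_r^{-m_r}dz_I$ with all $m_a\geq1$, and these have degree $\leq j\leq0$. On this group $\Lie-\Delta(-\nu)$ is the direct sum of a zero operator and an invertible one. The finite spectral sequences that compute $H^\bullet(i_0^!\F_\nu)$ from the groups $H^r_{\{0\}}(\G^j_r)$ split accordingly. By \eqref{cartan} only the kernels contribute. If $\Delta(-\nu)>0$ there are none. If $\Delta(-\nu)=0$ they occur only for $j=0$, in total degree $r$. A contribution to $H^1$ then needs $r=1$, so $\nu$ must be a root. By \eqref{signs} it is a simple root.
\end{proof}

\subsection{The quantum group.}

Let $\mathbf f$ be Lusztig's algebra over $\C(v)$ for the Cartan datum $i\cdot j=\mathsf r(\alpha_i,\alpha_j)$. It is a bialgebra for the braiding $v^{\mathsf r(\mu,\nu)}$, and it has a non-degenerate symmetric form for which product and coproduct are adjoint. Let $U_v\subset\mathbf f$ be the $\C[v^{\pm1}]$-form generated by the divided powers $\theta_i^{(m)}$, and let $\C_v[N]\subset\mathbf f$ be the dual lattice. Both are bialgebras, and both are stable under the anti-automorphism that fixes the $\theta_i$ \cite[Ch.~1]{lusztig}.

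Put $v_\beta=v^{\mathsf r|\beta|^2/2}$. The ordered monomials $\theta^{(\mathbf m)}=\prod_{\beta>0}\theta_\beta^{(m_\beta)}$ in divided powers of root vectors form an orthogonal basis of $U_v$, and up to a unit
\begin{equation}\label{norm}
(\theta^{(\mathbf m)},\theta^{(\mathbf m)})^{-1}=\prod_{\beta>0}\prod_{s=1}^{m_\beta}(1-v_\beta^{-2s})
\end{equation}
\cite[1.4.4, 38.2.3, 41.1]{lusztig}. Hence $\C_v[N]\subset U_v$, and the ordered monomials in the elements $(1-v_\beta^{-2})\theta_\beta$ form a basis of $\C_v[N]$.

Let $U_q$ and $\C_q[N]$ be the specializations at $q=e^{\pi\ii/\mathsf r\ell}$. They are graded duals of each other. For $\ell\geq2$, $\C_q[N]$ is the positive part of the De Concini--Kac form. For every $\ell$ it has the following properties.
\begin{enumerate}
\item[(Q1)] Its graded dimension is given by Kostant's partition function.
\item[(Q2)] It is generated by elements whose degrees are positive roots.
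\item[(Q3)] Its primitive elements lie in the degrees $m\alpha_i$, since $U_q$ is generated in these degrees.
\end{enumerate}
We give the dual of a space of degree $\nu$ the weight $-\nu$.

\begin{theorem}\label{quantum}
There is an isomorphism of algebras
$$\hwa(\Pi)\cong\Ext^\bullet_{\C_q[N]}(\C,\C)$$
that preserves degrees and weights. Moreover $\Tor^{U_q}_\bullet(\C,\C)_\nu=0$ whenever $\Delta(-\nu)>0$.
\end{theorem}

\begin{proof}
Exchanging two discs by a half turn multiplies the chosen branch of $\Psi$ by $e^{\pm\pi\ii(\nu_1,\nu_2)/\ell}$. So Proposition \ref{perverse} and \eqref{fact} say that $(\F_\nu)$, with $\F_0=\C$, is a factorizable perverse sheaf for this braiding. The sign in the exponent depends only on the orientation convention. Let $A$ be the corresponding bialgebra (Sec.~\ref{appks}).

By \eqref{stalk}, $\Tor^A_i(\C,\C)_\nu=(E^{i,-\nu})^*$. The scalar in Lemma \ref{product} is removed by rescaling each weight space by $e^{\pm\pi\ii|\nu|^2/4\ell}$. Hence $E$ is isomorphic to the Yoneda algebra $\Ext_A^\bullet(\C,\C)$ or to its opposite, according to the ordering convention. The Euler characteristic of the bar complex is the inverse of the graded dimension of $A$, so Lemma \ref{basic}(d) shows that $A$ satisfies (Q1). For $\nu$ of height at least $2$, Lemma \ref{basic}(b) and Proposition \ref{perverse} give
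\begin{equation}\label{three}
\begin{aligned}
\Tor^A_{\bullet,\nu}&=0&&\text{if }\Delta(-\nu)<0,\\
\Cotor_A^{\bullet,\nu}&=0&&\text{if }\Delta(-\nu)>0,\\
\Tor^A_{1,\nu}=\Cotor_A^{1,\nu}&=0&&\text{if }\Delta(-\nu)=0.
\end{aligned}
\end{equation}
In the last line we used that $H^1(\n,\C)$ has only the weights $-\alpha_i$.

Let $A'=\C_q[N]$. If its braiding is inverse to that of $A$, compose its coproduct with the inverse braiding. This gives a bialgebra for the braiding of $A$, with the same product, the same primitive elements and an isomorphic cobar complex. We construct an isomorphism of bialgebras $A\cong A'$ by induction on the height. In height $1$ all components are lines, and we choose any isomorphisms.

Suppose that $A$ and $A'$ have been identified below the height of $\nu$. Let $L_\nu$ be the cokernel of the bar differential $(A_+^{\otimes3})_\nu\to(A_+^{\otimes2})_\nu$, and let $M_\nu$ be the kernel of the cobar differential $(A_+^{\otimes2})_\nu\to(A_+^{\otimes3})_\nu$. The product and the reduced coproduct give maps
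$$L_\nu\xrightarrow{\ m\ }A_\nu\xrightarrow{\ \delta\ }M_\nu .$$
The spaces $L_\nu$ and $M_\nu$ depend only on lower heights. So does $\delta m$, by the bialgebra axiom. Thus $A'$ gives a second factorization $\delta'm'$ of the same map through $A'_\nu$, and we must show that the two factorizations are isomorphic. The cokernel and kernel of $m$ are $\Tor_{1,\nu}$ and $\Tor_{2,\nu}$. The kernel and cokernel of $\delta$ are $\Cotor^{1,\nu}$ and $\Cotor^{2,\nu}$. We now combine \eqref{three} with \eqref{signs}.

If $\Delta(-\nu)<0$, then $m$ is bijective and $m'$ is surjective by (Q2). Since $\dim A_\nu=\dim A'_\nu$, the map $m'$ is bijective too, and we take $m'm^{-1}$.

If $\Delta(-\nu)>0$, then $\delta$ is bijective and $\delta'$ is injective by (Q3). Again $\delta'$ is bijective by dimension, and we take $\delta'^{-1}\delta$.

If $\Delta(-\nu)=0$, then $m,m'$ are surjective and $\delta,\delta'$ are injective. Both $A_\nu$ and $A'_\nu$ are then the image of $\delta m$.

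So $A\cong A'$. The Yoneda algebra of $\C_q[N]$ is isomorphic to its opposite, because $\C_q[N]$ has a graded anti-automorphism. This proves the first claim. The second is the middle line of \eqref{three}, since the bar complex of $U_q$ is dual to the cobar complex of $\C_q[N]$.
\end{proof}

\subsection{The range of Kostant's formula.}

We now decide when $E=H^\bullet(\n,\C)$. Extra classes are detected by a count of lengths, in the spirit of Jantzen's sum formula. Put $\varepsilon(\eta)=\det w$ if $\eta=w\rho$ with $w$ in the Weyl group $W$, and $\varepsilon(\eta)=0$ for all other weights. Let
$$\tau(\eta)=\sum_{\beta>0}\sum_{m\geq1}\varepsilon(\eta+m\ell\beta^\vee).$$

\begin{lemma}\label{sum}
If $|\eta|<|\rho|$ and $\tau(\eta)\neq0$, then $E^{\bullet,\eta-\rho}\neq0$.
\end{lemma}

\begin{proof}
Put $\nu=\rho-\eta$. Then $\nu\in\Lambda_+$ and $\Delta(-\nu)>0$. We work over the local ring of $\C[v^{\pm1}]$ at $q$. Let $\mathcal B'\subset\mathcal B$ be the degree $\nu$ parts of the reduced bar complexes of $\C_v[N]\subset U_v$. They are finite complexes of free modules of finite rank. Suppose that $E^{\bullet,-\nu}=0$. Then both are acyclic, by Theorem \ref{quantum} and Nakayama's lemma. So the alternating sum of the lengths of the terms of $\mathcal B/\mathcal B'$ is zero.

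We compute this sum directly, recording degree $\nu$ by $e^{-\nu}$. The factor $1-v_\beta^{-2s}$ vanishes at $q$ exactly when $s\beta\in\Z\ell\beta^\vee$, and the zero is simple. By \eqref{norm}, the generating function for the lengths of $U_v/\C_v[N]$ is $\mathsf P\Sigma$, where
$$\mathsf P=\prod_{\beta>0}(1-e^{-\beta})^{-1},\qquad \Sigma=\sum_{\beta>0}\sum_{m\geq1}e^{-m\ell\beta^\vee}.$$
Hence the alternating sum is the coefficient of $e^{-\nu}$ in
$$\sum_{r\geq1}(-1)^r\,r\,(\mathsf P-1)^{r-1}\mathsf P\Sigma=-\mathsf P^{-1}\Sigma .$$
By Weyl's denominator formula this coefficient is $-\tau(\eta)$, a contradiction.
\end{proof}

\begin{theorem}\label{range}
If $\ell\geq h^\vee-1$, then $E\cong H^\bullet(\n,\C)$ as an algebra. If $\ell<h^\vee-1$, then $E$ has a weight $\mu$ with $|\mu+\rho|<|\rho|$, and so $\dim E>|W|$.
\end{theorem}

\begin{proof}
We first show that all weights of $E$ lie in $\Xi=W\rho-\rho+\ell\Lambda^\vee$. The Wakimoto module $\mathbb W_\lambda$ has the character of the Verma module of highest weight $\lambda$, and $\HH^\bullet(\mathbb W_\lambda)=\pi_\lambda$ \cite{ff}. Let $\lambda\in\Xi$. By the Kac--Kazhdan linkage theorem \cite{kk}, the composition factors of $\mathbb W_\lambda$ are the simple module $L(\lambda)$, once, and modules $L(\lambda')$ with $\lambda'\in\Xi$ strictly lower in the affine order. There are only finitely many, since $\Delta(\lambda')\geq\Delta(\lambda)$. By induction and the long exact sequence, $\HH^\bullet(L(\lambda))$ has no weight outside $\Xi$. The same then holds for $\vkg$, which is a quotient of the Verma module of highest weight $0$.

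Let $\ell\geq h^\vee-1$. Then $\rho$ lies, together with $0$, in the closed fundamental alcove of $W\ltimes\ell\Lambda^\vee$. So no point of its orbit is closer to $0$, and $\Delta\leq0$ on $\Xi$. By Lemma \ref{basic}(b), $E=H^\bullet(\n,\C)$ is concentrated in conformal weight $0$. The product of $a,b\in E$ is then $a_{(-1)}b$, which is the cup product.

Let $\ell<h^\vee-1$. Choose $w\in W$ such that $\alpha=w\theta$ is simple, and put $\eta=w\rho-\ell\alpha$. Then
$$|\eta|^2=|\rho|^2-2\ell(h^\vee-1-\ell)<|\rho|^2 .$$
The reflection $s_\alpha$ permutes the positive roots other than $\alpha=\alpha^\vee$, so
$$\tau(\eta)+\tau(s_\alpha\eta)=\sum_{m\geq1}\big(\varepsilon(\eta+m\ell\alpha)-\varepsilon(\eta-m\ell\alpha)\big).$$
The line $\eta+\mathbb R\alpha$ meets the sphere of radius $|\rho|$ only at $w\rho$ and $s_\alpha w\rho$, which lie on opposite sides of $\eta$. So the right hand side is $\det w$ or $2\det w$. Lemma \ref{sum} therefore applies to $\eta$ or to $s_\alpha\eta$.
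\end{proof}

\begin{remark}
Let $\g$ be simply laced and $\ell=1$. The braiding is then symmetric and $U_q$ is generated by primitive elements, so $\C_q[N]$ is a skew polynomial ring. Hence $E$ is a skew exterior algebra of dimension $2^{\dim\n}$. For $\mathfrak{sl}_3$ at $\kappa=-4$ this gives $8$ classes in place of $6$. The two extra ones can be seen by hand: in $P_\theta$ we have $\nabla=d-d\log u\,\wedge$ with $u=z_1-z_2$, and the cohomology is spanned by $u$ and $du$.
\end{remark}

\section{The BRST reduction.}\label{reduction}

Write $S=\skg$ and $\Hh=\HH^\bullet(S)$. We use the notation and the properties (S1)--(S4) of Sec.~\ref{appcha}. For $\lambda\in\Gamma$ let $O_\lambda$ be the Iwahori orbit of $t^\lambda\in\gr$, let $j_\lambda$ be its inclusion, and put $J_\lambda=\Gamma_\kappa(j_{\lambda*}\omega_{O_\lambda})$. If $\chi$ is dominant, then $O_\chi=N(\Oo)t^\chi$ is open in the support of $I_\chi$, so that $\Gamma_\kappa(I_\chi)\subset J_\chi$.

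\begin{lemma}\label{top}
Let $\chi$ be dominant. The eigenvalues of the Sugawara operator $L_0$ on $J_\chi$ are at least $\Delta(\ell\chi)$, and $\Gamma_\kappa(I_\chi)$ contains a singular vector $v_\chi$ of weight $\ell\chi$. The translation operator of $S$ is the Sugawara operator $L_{-1}$.
\end{lemma}

\begin{proof}
The tangent space to $\gr$ at $t^\lambda$ is spanned by $t^{-1}\h[t^{-1}]$ and the root vectors $e_\alpha t^m$ with $m<(\alpha,\lambda)$. The positive affine root vectors among these span the tangent space to the affine space $O_\lambda$, and the negative ones span the normal space. So the weights of the coordinates on $O_\lambda$, and of the normal derivatives, are negative affine roots. Thus $J_\lambda$ has a unique highest affine weight, that of the fibre of $\omega_{O_\lambda}\otimes\lk$ at $t^\lambda$. Let $v_\lambda$ be a vector of this weight. Its $\h$-weight is $-\kappa\lambda$ minus the sum of the tangent weights of $O_\lambda$, namely
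$$\mu_\lambda=\ell\lambda-\sum_{\alpha>0,\ (\alpha,\lambda)<0}\alpha=w(\ell\lambda^++\rho)-\rho .$$
Here $\lambda^+$ is dominant and $w$ is the shortest element with $w\lambda^+=\lambda$. As $v_\lambda$ is singular, $L_0v_\lambda=\Delta(\ell\lambda^+)v_\lambda$. By (S4) this is the least eigenvalue of $L_0$ on $J_\lambda$.

Each composition factor of $j_{\chi*}\omega_{O_\chi}/I_\chi$ embeds in some $j_{\lambda*}\omega_{O_\lambda}$ with $\lambda^+\leq\chi$ and $\lambda\neq\chi$. Such a $J_\lambda$ has no vector of weight $\ell\chi$ and $L_0$-eigenvalue $\Delta(\ell\chi)$. For $\lambda^+<\chi$ this follows from \eqref{signs}, and for $\lambda^+=\chi$ from $\mu_\lambda<\ell\chi$. Since $\Gamma_\kappa$ is exact, $v_\chi\in\Gamma_\kappa(I_\chi)$.

Finally, $T-L_{-1}$ commutes with $\gk$, hence with $L_0$. By (S1) and (S4) it also raises the eigenvalues of $L_0$ by one. So it is zero.
\end{proof}

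By this lemma and Lemma \ref{basic}(a), $\Hh$ is a sum of Fock modules and its translation operator is that of the Heisenberg algebra. So $\Hh$ is determined by the algebra
$$R=\hwa(\Hh)=\bigoplus_{i\in\Z,\ \mu\in\check\Gamma}R^{i,\mu}.$$
The group $\gl$ acts on $R$, with $R^{\gl}=E$. Since $(\Hh\otimes V_\lambda)^{\gl}=\HH^\bullet(\Gamma_\kappa(I_\lambda))$, the bound on $L_0$ and \eqref{signs} give
\begin{equation}\label{bound}
(R^{\bullet,\ell\chi}\otimes V_\lambda)^{\gl}=0\qquad\text{for dominant }\lambda<\chi .
\end{equation}

The vector $v_\chi\otimes\vac$ is a cocycle. Its class is non-zero even in $\HH^0(J_\chi)$, because $L_0>\Delta(\ell\chi)$ on cochains of negative degree. It defines an element
$$r_\chi\in(R^{0,\ell\chi}\otimes V_\chi)^{\gl}.$$
Write $r_\chi=\sum_jr_{\chi,j}\otimes w_j$ for a basis $(w_j)$ of $V_\chi$.

\begin{prop}\label{unit}
There are $u_{\chi,j}\in R^{0,-\ell\chi}$, of the same parity as the $r_{\chi,j}$, such that $\sum_jr_{\chi,j}u_{\chi,j}=1$.
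\end{prop}

\begin{proof}
We connect $O_\chi$ to the point $t^\chi$ one dimension at a time. List the vectors $e_\alpha t^m$ with $\alpha>0$ and $0\leq m<(\alpha,\chi)$ as $e_1,\dots,e_d$, in order of decreasing height of $\alpha$. Let $N_k\subset N(\Oo)$ be generated by the stabilizer of $t^\chi$ and the one-parameter subgroups of $e_1,\dots,e_k$. Then $N_{k-1}$ is normal in $N_k$. The orbits $Z_k=N_kt^\chi$ are affine spaces, with $Z_0=\{t^\chi\}$, $Z_d=O_\chi$ and $Z_k=\mathbb G_a\times Z_{k-1}$, where $e_k$ translates the first factor. Let $\M_k$ be the direct image of $\omega_{Z_k}$ on $\gr$.

The $D$-module $\mathcal E=\C[\partial,\partial^{-1}]$ on $\mathbb G_a$ has the submodule $\delta_0=\C[\partial]$, with quotient $\omega_{\mathbb G_a}$. Let $\N_k$ be the direct image of $\mathcal E\boxtimes\omega_{Z_{k-1}}$ on $\gr$. The embedding of $Z_k$ is affine, so we get exact sequences
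\begin{equation}\label{ses}
0\to\M_{k-1}\to\N_k\to\M_k\to0 .
\end{equation}

We claim that $\HH^\bullet(\Gamma_\kappa(\N_k))=0$. Filter $\Gamma_\kappa(\N_k)$ by the order of normal derivatives. The filtration is stable under $e_k$. A $\mathbb G_a$-equivariant bundle on $Z_k$ is pulled back from $Z_{k-1}$, so each quotient has the form $\mathcal E\otimes M$ with $e_k$ acting as $\pm\partial\otimes1$. Hence $e_k$ is bijective on $\Gamma_\kappa(\N_k)$. It is locally nilpotent on the ghosts, so it is bijective on the BRST complex. But it lies in $\nk$, so it is homotopic to zero there. The claim follows.

Apply the exact functor $S(-)$ of (S2) to $I_\chi\subset\M_d$ and to the sequences \eqref{ses}. Composing the connecting homomorphisms gives a $\gl$-equivariant map of $\Hh$-modules
$$b:\Hh\otimes V_\chi=\HH^\bullet(S(I_\chi))\to\HH^\bullet(S(\M_d))\to\HH^{\bullet+d}(S(\delta_{t^\chi})).$$
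On $\gl$-invariants the second arrow is bijective, by the claim, and the first does not kill $r_\chi$. So $b(r_\chi)\neq0$.

By (S3), $S(\delta_{t^\chi})$ is the spectral flow of $S$ by $\chi$. The ghost Fock module is isomorphic to its own spectral flow, the new vacuum being the product of the $d$ ghosts dual to $e_1,\dots,e_d$. The flow along the total current of $\chi$ fixes $Q$. So the target of $b$ is $\Hh$ itself, with weights shifted by $\ell\chi$, and $a\in R^{\bullet,\mu}$ acts on it by $z^{-(\mu,\chi)}Y(a,z)$, up to a parity sign. Under this identification $u_j=b(1\otimes w_j)$ lies in $R^{0,-\ell\chi}$. Since $r_{\chi,j}\otimes w_j=(r_{\chi,j})_{(-1)}(1\otimes w_j)$, formula \eqref{vertex} gives
$$b(r_\chi)=\pm\sum_jr_{\chi,j}u_j .$$
This is a non-zero invariant of degree $0$, hence a non-zero multiple of $1$ by Lemma \ref{basic}(c). It remains to rescale the $u_j$ and take their components of the right parity.
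\end{proof}

\subsection{The chiral structure.}\label{chiral}

For $\lambda\in\Gamma$ let $R'_\lambda$ be the part of $R^{0,\ell\lambda}$ of parity $\ell(\lambda,\lambda)$. Then $R'=\bigoplus R'_\lambda$ is a $\gl$-stable subalgebra of $R$. By (S1) it contains the $r_{\chi,j}$ and $u_{\chi,j}$. Multiply its product by the sign cocycle $c$ of $\widetilde{\C\Gamma}$. By \eqref{twisted} the result is a commutative $\Gamma$-graded algebra $R_0$, and $R_0^{\gl}=\C$ by Lemma \ref{basic}(c). We grade $\C[\gl]$ by
$$\C[\gl]_\lambda=\{f: f(gh)=\lambda(h)f(g)\text{ for }h\in\hl\}.$$

\begin{prop}\label{degreezero}
There is a $\gl$-equivariant isomorphism of graded algebras $R_0\cong\C[\gl]$.
\end{prop}

\begin{proof}
Choose a finite set $\Theta$ of dominant coweights that generates $\Gamma$ and contains a regular element $\chi_0$. Let $R_1\subset R_0$ be a finitely generated, graded, $\gl$-stable subalgebra that contains $r_{\chi,j}$ and $u_{\chi,j}$ for $\chi\in\Theta$. Each of these $r_\chi$ is an equivariant map $\mathrm{Spec}\,R_1\to V_\chi$, and it vanishes nowhere by Proposition \ref{unit}.

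Let $x$ be a point with closed $\gl$-orbit. By \eqref{bound}, $r_{\chi_0}(x)\otimes r_\chi(x)$ lies in the Cartan component $V_{\chi_0+\chi}$. For $\chi=\chi_0$ these are Kostant's quadratic equations for the orbit of a highest weight vector. So we may move $x$ in its orbit to make $r_{\chi_0}(x)$ a highest weight vector. Then every $r_\chi(x)$ is one as well. Indeed, applying the Casimir operator shows that each weight $\lambda$ occurring in $r_\chi(x)$ satisfies $(\chi_0,\lambda)=(\chi_0,\chi)$. The common stabilizer of these vectors is the maximal unipotent subgroup $\check N$. The stabilizer of $x$ lies in $\check N$ and is reductive by Matsushima's theorem, so it is trivial. Restriction to the orbit is therefore a surjection $R_1\to\C[\gl]$.

Let $V$ be a finite dimensional $\gl$-module and $\underline V$ the same space with trivial action. The tautological invariant element of $\C[\gl]\otimes\mathrm{Hom}(\underline V,V)$ lifts to an invariant element over $R_1$. The determinant of the lift is invariant, hence equal to $1$. So $R_1\otimes V\cong R_1\otimes\underline V$, and $\dim(R_1\otimes V)^{\gl}=\dim V$. Thus $R_1\to\C[\gl]$ is bijective. This holds for every choice of $R_1$, and these exhaust $R_0$, so $R_1=R_0$.

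The grading is an action of $\hl$ on the torsor $\gl x$ that commutes with $\gl$. It is given by $xh=\phi(h)x$ for a homomorphism $\phi:\hl\to\gl$. Since $r_\chi$ has degree $\chi$, we have $\phi(h)\in h\check N$. So $\phi$ is conjugate under $\check N$ to the inclusion of $\hl$, and moving $x$ by an element of $\check N$ finishes the proof.
\end{proof}

Let $\V^\bullet_\kappa$ be the vertex superalgebra whose highest weight algebra is $\widetilde{\C\Gamma}\,\widetilde\otimes\,\Ext^\bullet_{\C_q[N]}(\C,\C)$, as in Sec.~\ref{apphwa}. The second factor is twisted commutative by Theorem \ref{quantum}. As a module over $\hl$ and the Heisenberg algebra,
$$\V^i_\kappa=\bigoplus_{\lambda\in\Gamma,\ \mu}\C_{-\lambda}\otimes\Ext^i_{\C_q[N]}(\C,\C)_\mu\otimes\pi_{\mu+\ell\lambda}.$$

\begin{theorem}\label{main}
Let $G$ be a simple group and $\kappa$ any negative integral level. There is a $\gl$-equivariant isomorphism of graded vertex superalgebras over $\pi_0$
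$$\coh(\nk,\skg)\cong\Gamma(\gl/\hl,\gl\times_{\hl}\V^\bullet_\kappa).$$
The same statement with $\V^\bullet_\kappa$ replaced by the algebra $\V^\bullet$ of \eqref{old} is true if and only if $\kappa\leq1-2h^\vee$.
\end{theorem}

\begin{proof}
Choose representatives $\mu_0$ for $\check\Gamma/\ell\Gamma$. For $a\in R'_\lambda$ and $y\in R^{\bullet,\mu_0+\ell\lambda'}$ put $a*y=c(\lambda,\lambda')ay$. This makes $R$ a $\gl$-equivariant module over $R_0=\C[\gl]$. Such a module is freely generated by its invariants. Hence multiplication
$$R'\otimes E\longrightarrow R$$
is bijective. By \eqref{twisted}, elements $a\in R'_\lambda$ and $y\in E^{i,\mu}$ satisfy
$$ya=(-1)^{i\ell(\lambda,\lambda)+(\mu,\lambda)}ay,$$
which is the rule that defines the twisted tensor product. With Proposition \ref{degreezero} we obtain isomorphisms of algebras
$$R\cong\bigoplus_{\lambda\in\Gamma}\C[\gl]_\lambda\otimes e^\lambda\otimes E=\big(\C[\gl]\otimes(\widetilde{\C\Gamma}\,\widetilde\otimes\,E)\big)^{\hl}.$$
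By Theorem \ref{quantum} the right hand side is the highest weight algebra of $(\C[\gl]\otimes\V_\kappa^\bullet)^{\hl}=\Gamma(\gl/\hl,\gl\times_{\hl}\V^\bullet_\kappa)$. Highest weight algebras determine the vertex algebras, so the first claim follows.

The inequality $\kappa\leq1-2h^\vee$ means $\ell\geq h^\vee-1$. When it holds, $\V^\bullet_\kappa\cong\V^\bullet$ by Theorem \ref{range}. When it fails, the $\gl$-invariant highest weight vectors span a space of dimension $\dim E>|W|$ on the left of \eqref{old}, and of dimension $|W|$ on the right.
\end{proof}

Taking multiplicity spaces, we get the version of \cite[Proposition 3.1]{shapiro} that is valid at all levels.

\begin{cor}
Let $V$ be a $\gl$-module with weight spaces $V(\lambda)$, and let $\widetilde V$ be its Satake $D$-module. At every negative integral level there is an isomorphism of Heisenberg modules
$$H^{\infty/2+i}(\nk,\Gamma(\gr,\widetilde V\otimes\lk))\cong\bigoplus_{\lambda,\mu}V(\lambda)\otimes\Ext^i_{\C_q[N]}(\C,\C)_\mu\otimes\pi_{\mu+\ell\lambda}.$$
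\end{cor}

\section{Appendix.}\label{appendix}

This section records the constructions and results quoted above.

\subsection{The chiral Hecke algebra.}\label{appcha}

For a right $D$-module $\M$ on $\gr$ put $\Gamma_\kappa(\M)=\Gamma(\gr,\M\otimes\lk)$. This functor is exact at every level $\kappa<-h^\vee$ \cite[Sec.~2]{fg}. Let $I_\chi$ be the Satake $D$-module of $V_\chi$, and $\widetilde\Oo_{\gl}$ that of $\C[\gl]$. Then $S=\Gamma_\kappa(\widetilde\Oo_{\gl})$, with vertex operators given by fusion and the product of $\C[\gl]$. We refer to \cite[Secs.~1 and 4.1]{shapiro} for this construction, which makes no further assumption on the level. We use the following features of it.

\medskip
(S1) We have $S=\bigoplus_\chi V_\chi^*\otimes\Gamma_\kappa(I_\chi)$, and the summand of $\chi$ has parity $\ell(\chi,\chi)$. The operator $T$ commutes with $\gl$ and has degree one for loop rotation.

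\medskip
(S2) For a regular holonomic $\M$, the space $S(\M)=\Gamma_\kappa(\widetilde\Oo_{\gl}\star\M)$ is a $\gl$-equivariant $S$-module with invariants $\Gamma_\kappa(\M)$. The functor $S(-)$ is exact, because fusion with a Satake $D$-module is exact \cite{gcentral}. The standard isomorphism $V\otimes\C[\gl]\cong\C[\gl]\otimes\underline V$ gives $S(I_\chi)\cong S\otimes V_\chi$.

\medskip
(S3) The functor $S(-)$ commutes with the action of $G(\K)$. In the fusion family, the loop $t^\chi$ acts at the moving point $z\neq0$ by $(z+t)^\chi\in H(\Oo)$. So $S(\delta_{t^\chi})$ is the space $S$ on which $a\in S$ acts, up to a parity sign, by
$$Y\Big(z^{-\chi_0}\exp\Big(\sum_{m>0}\frac{(-z)^{-m}}{m}\chi_m\Big)a,z\Big),$$
where the $\chi_m$ are the modes of the current $\chi$. This is the spectral flow of $S$, in the form given by Li \cite{li}.

\medskip
(S4) On $\Gamma_\kappa(\M)$, the Sugawara operator $L_0$ differs from the action of the loop rotation vector field by a constant on each component of $\gr$. Indeed, the difference is a twisted differential operator that commutes with $\gk$, so on a component it is determined by its value at one point $t^\lambda$. That value is a scalar, because the weight space of the generator of $\Gamma_\kappa(\delta_{t^\lambda})$, for $H$ and loop rotation, is a line.

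\subsection{Highest weight algebras.}\label{apphwa}

This formalism is taken from \cite[Sec.~4.2]{shapiro}. Let $V$ be a vertex superalgebra that contains $\pi_0$. Suppose that $V=\bigoplus R^\mu\otimes\pi_\mu$ and that $T$ is the Heisenberg operator $L_{-1}$. For $a\in R^\mu$ and $b\in R^{\mu'}$ there is a unique $ab\in R^{\mu+\mu'}$ with
\begin{equation}\label{vertex}
Y(a,z)b=z^{-(\mu,\mu')/\ell}\exp\Big(-\frac1\ell\sum_{m>0}\frac{z^m}{m}\mu_{-m}\Big)ab .
\end{equation}
This makes $\hwa(V)=\bigoplus R^\mu$ an associative algebra. It is twisted commutative: $ab=0$ unless $(\mu,\mu')\in\ell\Z$, and in that case
\begin{equation}\label{twisted}
ab=(-1)^{p(a)p(b)+(\mu,\mu')/\ell}\,ba,
\end{equation}
where $p$ is the parity. The algebra $\hwa(V)$ determines $V$, and every twisted commutative algebra arises in this way.

The algebra $\widetilde{\C\Gamma}$ has a basis $e^\lambda$, $\lambda\in\Gamma$, where $e^\lambda$ has weight $\ell\lambda$ and parity $\ell(\lambda,\lambda)$. Its product is $e^\lambda e^{\lambda'}=c(\lambda,\lambda')e^{\lambda+\lambda'}$, for a bimultiplicative sign $c$ chosen so that \eqref{twisted} holds. It corresponds to the lattice vertex algebra. The torus $\hl$ acts on $e^\lambda$ by $-\lambda$. Let $E=\bigoplus E^{i,\mu}$ be twisted commutative, with weights $\mu\in\check\Gamma$ and parity $i$. Then $\widetilde{\C\Gamma}\,\widetilde\otimes\,E$ is the tensor product with the rule $ye^\lambda=(-1)^{i\ell(\lambda,\lambda)+(\mu,\lambda)}e^\lambda y$ for $y\in E^{i,\mu}$.

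\subsection{Bialgebras and perverse sheaves.}\label{appks}

Kapranov and Schechtman \cite[Theorem 3.3.1]{ks} prove that connected graded bialgebras in a braided abelian category with exact tensor product are equivalent to factorizable perverse sheaves on $\coprod_n\mathrm{Sym}^n\C$ with values in that category. We take the category of finite dimensional $\Lambda$-graded spaces, with the braiding $e^{\pm\pi\ii(\mu,\nu)/\ell}$. Perverse sheaves $\F_\nu$ on the $X^\nu$, constructible for the diagonal stratification and equipped with the isomorphisms \eqref{fact}, give such an object by direct image along the finite maps $X^\nu\to\mathrm{Sym}^n\C$. So they come from a bialgebra $A=\bigoplus_{\nu\in\Lambda_+}A_\nu$ with $A_0=\C$.

The sheaf attached to $A$ is an explicit Cousin complex \cite[Sec.~4]{ks}. Its term of degree $-r$ is a direct image from the locus of divisors supported on exactly $r$ horizontal lines. On that locus the stalk at $\sum\nu_k\cdot x_k$ is $\bigotimes A_{\nu_k}$, and separating points along a line acts by the coproduct. The differential merges adjacent lines by the product. We use three properties of this complex.
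\begin{enumerate}
\item[(i)] Its global sections, and its stalk at $\nu\cdot0$, are the degree $\nu$ part of the reduced bar complex of $A$. So $H^{-i}(X^\nu,\F_\nu)=\Tor^A_{i,\nu}$, where $\Tor^A_{i,\nu}$ means $\Tor_i^A(\C,\C)_\nu$.
\item[(ii)] Restriction to the divisors of degree $\nu_1$ above a horizontal line and $\nu_2$ below it, followed by factorization, is deconcatenation in the bar complex. Its transpose is the Yoneda product, up to the order of the factors.
\item[(iii)] Only the term $r=1$ contributes to $i_0^!\F_\nu$, which is the degree $\nu$ part of the reduced cobar complex, with $A_+^{\otimes k}$ in degree $k$. We denote its cohomology by $\Cotor_A^{k,\nu}$.
\end{enumerate}

\end{document}
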